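\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\ee{\epsilon}
\def\om{\omega}
\def\la{\lambda}
\def\Om{\Omega}
\def\pp{\partial}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\HH{\mathcal{H}}
\def\QQ{\mathcal{Q}}
\def\DD{\mathcal{D}}
\def\bs{\mathbf{s}}
\def\bq{\mathbf{q}}
\def\ba{\mathbf{a}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Scaling invariant pressure criterion]
{Scaling invariant pressure regularity criterion, with endpoints, for the
three dimensional Navier--Stokes equations in infinite channel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a solution of the three--dimensional Navier--Stokes equations in
an infinite channel remains strong as long as the pressure satisfies
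$\pp_z p\in L^\alpha_tL^\beta_x$ with $2/\alpha+3/\beta\le 3$ and
$1\le\alpha,\beta\le\infty$. This covers the scaling invariant segment
together with its endpoints $L^\infty_tL^1_x$ and $L^1_tL^3_x$, and no
smallness is assumed. We also allow some exponents $\alpha<1$, down to
$L^{4/5}_tL^\infty_x$.
\end{abstract}

\maketitle

\section{Introduction} \label{S-1}

The $3D$ Navier--Stokes equations have global weak solutions, and they have
unique strong solutions for a short time (see, e.g., \cite{TT84}). A central
problem is to decide what must happen if a strong solution breaks down. For
the recent construction of a breakdown driven by a smooth force, see
\cite{LR26} and references therein. By the Ladyzhenskaya--Prodi--Serrin
criterion, a solution $u$ remains strong on $[0,T]$ if
\begin{equation}
u\in L^a(0,T;L^b),\qquad \frac2a+\frac3b=1,\quad b>3, \label{SP}
\end{equation}
and the case $b=3$ was settled in \cite{ESS03}. There are also criteria that
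involve only one velocity component. In $\RR^3$ it suffices that this
component lie in $L^a_tL^b_x$ with $2/a+3/b<1$ \cite{CW21}, in the Lorentz
space $L^{a,1}_tL^b_x$ with $2/a+3/b=1$, $3<b<\infty$ \cite{WWZ24}, or in
suitable scaling invariant Sobolev or Besov spaces \cite{CZ16}, \cite{HLLZ19},
\cite{GXZ26}.

We work in the channel $\RR^2\times(0,1)$ and write $x=(x_h,z)$,
$x_h=(x_1,x_2)$. The velocity $u=(v,w)$, with horizontal part $v=(v_1,v_2)$,
and the pressure $p$ satisfy
\begin{align}
&\pp_tv-\nu\Delta v+(v\cdot\nabla_h)v+wv_z+\nabla_hp=f, \label{EQ-1}\\
&\pp_tw-\nu\Delta w+v\cdot\nabla_hw+ww_z+p_z=g, \label{EQ-2}\\
&\nabla_h\cdot v+w_z=0, \label{EQ-3}
\end{align}
where $\nu>0$ and the force $F=(f,g)$ are given. The boundary and initial
conditions are
\begin{equation}
v_z=0,\ w=0\ \text{ at } z=0,1;\qquad
(u,p)\ \text{ has period 1 in } x_1,x_2;\qquad u(\cdot,0)=u_0. \label{BC}
\end{equation}
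Let $\Om=(0,1)^3$ and $M=(0,1)^2$, and let $V$ be the closure in $H^1(\Om)$ of
the smooth divergence free fields that satisfy the boundary conditions. A
Leray--Hopf weak solution is a weakly continuous solution in
$L^\infty(0,T;L^2)\cap L^2(0,T;V)$ which obeys the energy inequality. It is
strong if it belongs to $C([0,T];V)\cap L^2(0,T;H^2)$.

\begin{remark} \label{R-1}
As in \cite{CT07}, we extend $v,p,f$ evenly and $w,g$ oddly in $z$. This turns
(\ref{EQ-1})--(\ref{BC}) into the Navier--Stokes system on the torus
$\TT=(\RR/\mathbb Z)^2\times(\RR/2\mathbb Z)$. If $F\in H^1(\Om)$, then the
extension satisfies $F\in L^6(\TT)$ and $\nabla_hF\in L^2(\TT)$.
\end{remark}

The space $L^\alpha_tL^\beta_x$ is scaling invariant for $\nabla p$ when
$2/\alpha+3/\beta=3$. Criteria on this line for the full gradient, with
$\beta>1$, are given in \cite{BG02}, \cite{ZY06}, \cite{ST07}. Cao and Titi
\cite{CT07} showed that in the channel the single derivative $p_z$ suffices,
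provided that
\begin{equation}
p_z\in L^\alpha(0,T;L^\beta(\Om)) \label{PZ}
\end{equation}
with $\alpha>3$ and $\beta>2$. They pointed out that these exponents are not
scaling invariant. They later reached $2/\alpha+3/\beta<20/7$ \cite{CT08}, and
Zhou and Pokorn\'y \cite{ZP10} reached $2/\alpha+3/\beta\le29/10$, in both
cases with a restriction on $\beta$. In $\RR^3$ one can get
$2/\alpha+3/\beta<3$, $\alpha>1$, by combining \cite{CW21} with the equation
for $w$, but this argument does not reach the line itself.

We prove that (\ref{PZ}) implies regularity whenever
\begin{equation}
\frac2\alpha+\frac3\beta\le3,\quad 1\le\beta\le3,
\qquad\text{or}\qquad
\frac4\alpha+\frac3\beta\le5,\quad 3<\beta\le\infty. \label{CON}
\end{equation}
In particular, every pair $\alpha,\beta\in[1,\infty]$ with
$2/\alpha+3/\beta\le3$ is allowed. At the endpoint
$(\alpha,\beta)=(\infty,1)$ we need only the weaker condition
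\begin{equation}
\osc_zp:=\sup_zp-\inf_zp\in L^\infty(0,T;L^1(M)). \label{OSC}
\end{equation}
For $\beta>3$ the scaling invariant exponent $\alpha$ is less than one. There
(\ref{CON}) falls short of the invariant line (it gives $\alpha=4/5$ in place
of $2/3$ when $\beta=\infty$), and we leave that part of the line open.

The proof has three parts. For $\beta=1$ we show that (\ref{OSC}) bounds the
normal velocity in $L^2$ on non--vertical planes. This gives a scale invariant
energy bound and forces blow--up limits to vanish at the final time. The idea
of testing the pressure equation with convex functions goes back to Seregin
and \v Sver\'ak \cite{SS02}, and we conclude by backward uniqueness as in
\cite{ESS03}. For $1<\beta<2$ we use the unknowns of \cite{CZ16} and
\cite{HLLZ19}, namely the vertical vorticity in $L^q$, $q<2$, and $\nabla w$
in a negative horizontal Sobolev space. The regularity of $w$ assumed in those
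papers is not available here. We replace it by a bound on a heat potential of
the dissipation of $w$, taken level set by level set. For $2\le\beta\le3$ we
test the energy with the one--dimensional heat kernel, following \cite{CW21}
and \cite{WWZ24}. We do this only for the horizontally solenoidal part of $v$,
whose equation contains no pressure, and we finish with a compactness argument
similar to that of \cite{KRZ17}.

In section \ref{S-2} we fix notation, recall known results, and prove two
lemmas on ancient solutions. Section \ref{S-3} contains the main theorem and
its proof.

\section{Preliminaries and Functional Setting} \label{S-2}

Replacing $u$ by $\nu^{-1}u(x,t/\nu)$, we take $\nu=1$. We identify $M$ with
the horizontal torus and write
\[
\|\phi\|_m=\|\phi\|_{L^m(\TT)},\qquad |\phi|_m=\|\phi(\cdot,z,t)\|_{L^m(M)}.
\]
Thus $|\phi|_m$ is a function of $(z,t)$. The exponent conjugate to $m$ is
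$m'$. The vertical mean of $\phi$ is $\overline\phi$, and
$\widetilde\phi=\phi-\overline\phi$. For functions of
$z\in\RR/2\mathbb Z$ and $t\ge0$ we put
\[
\HH\phi(t)=\int_0^te^{(t-s)\pp_z^2}\phi(s)\,ds .
\]
For $0<t\le3$ and $1\le m\le\infty$ one has
\begin{equation}
\|e^{t\pp_z^2}\phi\|_{L^\infty_z}\le Ct^{-\frac1{2m}}\|\phi\|_{L^m_z},\qquad
\|\pp_ze^{t\pp_z^2}\phi\|_{L^\infty_z}\le Ct^{-\frac34}\|\phi\|_{L^2_z}.
\label{HEAT}
\end{equation}
We also use Nash's estimate \cite{NA58}. If $u$ is bounded and divergence free
and $\pp_t\phi+u\cdot\nabla\phi=\Delta\phi$ on $\TT$, then
\begin{equation}
\|\phi(t)\|_b\le C(t-s)^{-\frac32(\frac1\beta-\frac1b)}\|\phi(s)\|_\beta,
\qquad 0<t-s\le1,\quad 1\le\beta\le b\le\infty, \label{NASH}
\end{equation}
with $C$ independent of $u$.

Let $Q_r(x)=B_r(x)\times(-r^2,0)$ and $Q_r=Q_r(0)$. We recall three facts. The
first two concern suitable weak solutions in the sense of \cite{CKN82},
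\cite{LI98}, with divergence free force.
\begin{itemize}
\item[(A)] There are $\ee_0,C_0>0$ such that
$\int_{Q_1}(|u|^3+|p|^{3/2}+|F|^3)\le\ee_0$ implies $|u|\le C_0$ in $Q_{1/2}$.
If $F=0$, then for almost every $t$ the solution is bounded near every point
$(x,t)$. See \cite{CKN82}, \cite{LI98}, \cite{LS99}.

\item[(B)] If $F=0$ and $u$ is bounded in $Q_1$, then each $\nabla^ku$ is
bounded in $Q_{1/2}$ in terms of $\|u\|_{L^\infty(Q_1)}$ and
$\|\nabla u\|_{L^2(Q_1)}$. See \cite{SJ62}.

\item[(C)] Let $\phi,\nabla\phi,\nabla^2\phi,\phi_t$ be bounded in
$O\times(t_1,t_2]$, with $|\phi_t-\Delta\phi|\le C(|\phi|+|\nabla\phi|)$. If
$O$ is a half space and $\phi(\cdot,t_2)=0$, then $\phi=0$. If $O$ is a ball
and $\phi$ vanishes in a smaller concentric ball for all $t$, then
$\phi(\cdot,t_2)=0$. See \cite[Theorems 5.1 and 4.1]{ESS03}.
\end{itemize}

With $p_{x,r}(t)$ the mean of $p$ over $B_r(x)$, define
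\begin{gather*}
\mathsf A(x,r)=\sup_{-r^2<t<0}\frac1r\int_{B_r(x)}|u|^2,\qquad
\mathsf E(x,r)=\frac1r\int_{Q_r(x)}|\nabla u|^2,\\
\mathsf C(x,r)=\frac1{r^2}\int_{Q_r(x)}|u|^3,\qquad
\mathsf D(x,r)=\frac1{r^2}\int_{Q_r(x)}|p-p_{x,r}|^{3/2}.
\end{gather*}
Let $\mathcal A_K$ be the set of unforced suitable weak solutions $(U,\Pi)$ on
$\RR^3\times(-\infty,0)$ such that
\begin{equation}
(\mathsf A+\mathsf E+\mathsf C+\mathsf D)(x,r)\le K \label{TYPE}
\end{equation}
for all $x\in\RR^3$ and $r>0$.

\begin{lemma} \label{L-COMP}
Let $(u_n,p_n)$ be suitable weak solutions in $Q_{R_n}$, $R_n\to\infty$, with
divergence free forces tending to zero in each $L^3(Q_r)$. Suppose that for
each $(x,r)$ they satisfy {\em(\ref{TYPE})} when $n$ is large. Then there is
$(U,\Pi)\in\mathcal A_K$ such that, along a subsequence and for every $r$,
\begin{gather*}
u_n\to U\ \text{ in }L^3(Q_r),\qquad
p_n-(p_n)_{0,1}\rightharpoonup\Pi\ \text{ in }L^{3/2}(Q_r),\\
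u_n(t)\rightharpoonup U(t)\ \text{ in }L^2(B_r),
\text{ uniformly for }-r^2\le t\le0 .
\end{gather*}
If $U=0$, then this subsequence tends to zero in each $L^\infty(Q_r)$.
\end{lemma}

\begin{proof}
The equation bounds $\pp_tu_n$ in $L^{3/2}(-r^2,0;W^{-1,3/2}(B_r))$, and the
first assertion is the usual compactness of suitable weak solutions
\cite{LI98}. Splitting the pressure in $B_R$ into a singular integral of
$u_n\otimes u_n$ and a harmonic function gives
\[
\mathsf D(0,r)\le C(R/r)^2\,\mathsf C(0,R)+C(r/R)^{5/2}\,\mathsf D(0,R),
\qquad R\ge4r .
\]
If $U=0$, we let $n\to\infty$ and then $R\to\infty$, and find that
$(\mathsf C+\mathsf D)(0,r)\to0$ for every $r$. By (A), $|u_n|\le C_0/r$ in
$Q_{r/2}$ for large $n$. Since $r$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma} \label{L-LIOU}
Let $(U,\Pi)\in\mathcal A_K$. If $\Pi_z=0$ or $U_3=0$, then $U=0$.
\end{lemma}

\begin{proof}
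We first show that every distributional solution $\theta\in L^2(Q_r)$ of
$\theta_t+\dv(U\theta)=\Delta\theta$ satisfies
\begin{equation}
\|\theta\|_{L^\infty(Q_{r/2})}^2\le C_Kr^{-5}\int_{Q_r}\theta^2 .\label{MOS}
\end{equation}
By scaling we take $r=1$. Since $\nabla U\in L^2(Q_1)$, the spatial
mollifications of $\theta$ solve the equation up to an error that tends to
zero in $L^1(Q_\rho)$, $\rho<1$ \cite[Lemma II.1]{DL89}. Hence the local
energy inequality holds for smooth convex Lipschitz functions of $\theta$. If
$\theta\in L^m(Q_{\rho'})$, $m\ge2$, then $|U||\theta|^{2m/3}$ is integrable
there, because $U\in L^3$. So we may let these functions increase to
$|\theta|^{2m/3}$. The energy space embeds in $L^{10/3}$, and we obtain
\[
\|\theta\|_{L^{10m/9}(Q_\rho)}^{2m/3}\le C_K(\rho'-\rho)^{-2}
\|\theta\|_{L^m(Q_{\rho'})}^{2m/3},\qquad \tfrac12\le\rho<\rho'\le1 .
\]
Moser's iteration gives (\ref{MOS}).

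If $\Pi_z=0$, then (\ref{MOS}) applies to $\theta=U_3$. Since
$\int_{Q_r}U_3^2\le Kr^3$, letting $r\to\infty$ gives $U_3=0$. If $U_3=0$,
then (\ref{MOS}) applies to $\theta=\pp_1U_2-\pp_2U_1$, and $\theta=0$ because
$\int_{Q_r}\theta^2\le2Kr$. Thus $U$ is harmonic in $x_h$. By the mean value
property, $\int_{|z-z_0|<1}|U(x_h,z,t)|^2dz\le CK/r$ for all large $r$, so
$U=0$.
\end{proof}

\section{Existence of the Strong Solution} \label{S-3}

\begin{theorem} \label{T-MAIN}
Let $0<T<\infty$, $f,g\in L^\infty(0,T;H^1(\Om))$ and $u_0\in V$. Let $u$ be a
Leray--Hopf weak solution of {\em(\ref{EQ-1})--(\ref{BC})} with pressure $p$.
Suppose that {\em(\ref{PZ})} holds for some $0<\alpha\le\infty$ and $\beta$
satisfying {\em(\ref{CON})}, or that {\em(\ref{OSC})} holds. Then $u$ is a
strong solution on $[0,T]$, and it is the only Leray--Hopf weak solution with
these data.
\end{theorem}

The proof occupies the rest of the paper. Extend $F$ by zero for $t>T$, and
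let $[0,T^*)$ be the maximal interval of existence of the strong solution. By
weak--strong uniqueness it suffices to show that $T^*>T$. We assume $T^*\le T$
and derive a contradiction.

We begin with some reductions. The div--curl lemma \cite{CLMS93} gives
\[
\|\nabla p\|_1\le C(\|u\|_2\|\nabla u\|_2+\|F\|_2),
\]
so $p_z\in L^2_tL^1_x$. The pairs $(\alpha,\beta)=(2,1)$ and $(1,3)$ both lie
on the line $4/\alpha+3/\beta=5$. Hence, by H\"older's inequality, the second
case of (\ref{CON}) implies $p_z\in L^1_tL^3_x$. In the first case we may
decrease $\alpha$, and for $\beta=1$ we have $\osc_zp\le\int_0^1|p_z|\,dz$. So
it remains to treat (\ref{OSC}), and (\ref{PZ}) with
\begin{equation}
\frac2\alpha+\frac3\beta=3,\qquad 1<\beta\le3. \label{LINE}
\end{equation}
Subtracting $\Delta^{-1}\dv F\in L^\infty_tW^{1,6}_x$ from $p$ affects neither
hypothesis. We may therefore assume that
\begin{equation}
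\dv F=0,\quad F\in L^\infty_tL^6_x,\quad \nabla_hF\in L^\infty_tL^2_x,\quad
-\Delta p=\pp_i\pp_j(u_iu_j). \label{PRES}
\end{equation}
By parabolic regularity, on compact subintervals of $(0,T^*)$ we have
$u_t,\nabla^2u\in L^6_{t,x}$ and $\nabla_hu_t,\nabla^2\nabla_hu\in L^2_{t,x}$.
In particular $u$ and $\nabla u$ are continuous. Moving the origin of time
forward, we assume that this holds on $[0,T']$ for every $T'<T^*$, and that
$T^*\le1$.

\begin{lemma} \label{L-BLOW}
Suppose that
\begin{equation}
\int_{B_r(x)}|u(t)|^2\le Cr\qquad\text{for all }x,\ 0<r\le1/4,\ t<T^*.
\label{MOR}
\end{equation}
Then there are $x_0$ and $r_n\to0$ such that
\[
u_n=r_nu(x_0+r_nx,T^*+r_n^2t),\qquad p_n=r_n^2p(x_0+r_nx,T^*+r_n^2t)
\]
converge, as in Lemma \ref{L-COMP}, to some $(U,\Pi)\in\mathcal A_K$ with
$U\ne0$.
\end{lemma}

\begin{proof}
We use cylinders with top at $T^*$ and small radius, and argue in the standard
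way (cf. \cite{SE07}). By (\ref{MOR}) and the Gagliardo--Nirenberg inequality,
$\mathsf C(x,r)\le C(1+\mathsf E(x,r)^{3/4})$. The part of $p$ generated
outside $B_{2r}(x)$ has gradient at most
$C\int_{|x'-x|>2r}|u|^2|x'-x|^{-4}dx'\le Cr^{-3}$ in $B_r(x)$. Hence
$\mathsf D(x,r)\le C(1+\mathsf C(x,2r))$. The local energy inequality now
gives $\mathsf E(x,r)\le C(1+\mathsf E(x,4r)^{3/4})$. By iteration,
(\ref{TYPE}) holds for all $x$ and all small $r$.

By (\ref{SP}) there is $x_0$ such that $u$ is unbounded in every neighborhood
of $(x_0,T^*)$. Each $u_n$ is then unbounded in $Q_1$, and the rescaled forces
tend to zero. Lemma \ref{L-COMP} completes the proof.
\end{proof}

\subsection{Estimates on oblique planes, $\beta=1$}

Assume (\ref{OSC}), so that $\int_M\osc_zp\,dx_h\le K_0$ for almost every $t$.
Let $\varphi\in C^\infty(\TT)$. Testing the pressure equation (\ref{PRES})
with $\widetilde\varphi$ and using $|\widetilde p|\le\osc_zp$, we get
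\begin{align}
\int_\TT u\otimes u:\nabla^2\varphi
&=\int_\TT v\otimes v:\nabla_h^2\overline\varphi
-\int_\TT\widetilde p\,\Delta\varphi \nonumber\\
&\le C(\|u\|_2^2+K_0)\,\sup_{x_h}\int|\nabla^2\varphi|\,dz . \label{TEST}
\end{align}
Take any point as the origin. Let $\zeta\in C_c^\infty(B_{1/2})$ be
nonnegative and equal to one on $B_{1/4}$. For $L\ge1$, $k=(\xi,1)$ with
$|\xi|\le L$, and $0<\ee\le1$, choose
\[
\varphi(x)=\zeta(x)\,\phi_\ee(k\cdot x),\qquad \phi_\ee(s)=(s^2+\ee^2)^{1/2}.
\]
Then $|\nabla^2\varphi-\zeta\phi_\ee''(k\cdot x)\,k\otimes k|\le C_L$. Also
$\int_\RR\phi_\ee''(k\cdot x)\,dz=2$, because $k_3=1$. So (\ref{TEST}) yields
\begin{equation}
\int_{B_{1/4}}(k\cdot u(x,t))^2\,\phi_\ee''(k\cdot x)\,dx\le C_L, \label{PLANE}
\end{equation}
uniformly in $\ee$ and in the choice of origin. By weak lower semicontinuity
this holds for every $t\in[0,T^*]$.

Take $\ee=r$ and $\xi=(0,0),(1,0),(0,1)$. The three vectors $k$ span $\RR^3$,
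and $\phi_r''(k\cdot x)\ge c/r$ on $B_r$. This proves (\ref{MOR}). Let
$u_n,p_n$ and $(U,\Pi)$ be given by Lemma \ref{L-BLOW}, with $x_0=0$. We show
in three steps that $U=0$, which is a contradiction.

\smallskip
\emph{Step 1: $U(\cdot,0)=0$.} Integrate (\ref{PLANE}) at $t=T^*$ over
$|\xi|\le L$ and let $\ee\to0$. By Fatou's lemma,
$\int_{B_{1/4}}J_L(x,u(x,T^*))\,dx<\infty$, where
\[
J_L(x,e)=\frac1{|x_h|}\int_{\{|\xi|\le L,\ k\cdot x=0\}}(k\cdot e)^2\,d\ell(\xi),
\qquad e\in\RR^3,
\]
and $d\ell$ is length. This is a nonnegative quadratic form in $e$, and it is
homogeneous of degree $-1$ in $x$. Therefore, for every $R$,
\[
\int_{B_R}J_L(x,u_n(x,0))\,dx=\int_{B_{Rr_n}}J_L(x,u(x,T^*))\,dx\to0 .
\]
By weak lower semicontinuity, $J_L(x,U(x,0))=0$ almost everywhere, for every
integer $L$. If $x_h\ne0$ and $L$ is large, the vectors $k$ in the integral
span the plane orthogonal to $x$. Hence $U(x,0)$ is parallel to $x$. It is
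also divergence free, so it has the form $b(x/|x|)\,x/|x|^3$. Such a field is
square integrable near the origin only if it vanishes.

\smallskip
\emph{Step 2: for every $r$, $\|U\|_{L^\infty(Q_r(x))}\to0$ as
$|x_h|\to\infty$, uniformly in $z$.} By scaling,
$\int_{|x_h|<1/(2r_n)}\osc_zp_n\,dx_h\le K_0$. Along a subsequence, the
measures $\osc_zp_n\,dx_hdt$ converge vaguely to a measure $\mathfrak m$ with
$\mathfrak m(\RR^2\times(-S,0))\le K_0S$ for all $S>0$. Passing to the limit,
we find
\[
\Big|\iint\Pi\,\varphi_z\,dxdt\Big|\le\int\|\varphi_z\|_{L^1_z}\,d\mathfrak m,
\qquad\varphi\in C_c^\infty(\RR^3\times(-\infty,0)).
\]
Now translate $(U,\Pi)$ along any sequence of points with $|x_h|\to\infty$,
and apply Lemma \ref{L-COMP}. Since $\mathfrak m$ is finite on bounded time
intervals, the limiting pressure does not depend on $z$. By Lemma \ref{L-LIOU}
the limiting velocity is zero. The claim follows from the last assertion of
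Lemma \ref{L-COMP}.

\smallskip
\emph{Step 3: $U=0$.} Fix $r>0$. By Step 2 and (B), $U$ and its spatial
derivatives are bounded in $\{x_1>R\}\times(-r^2,0)$ for some $R$. By Step 1
and the first part of (C), $\nabla\times U$ vanishes there. By (A) and (B),
for almost every $t\in(-r^2,0)$ the second part of (C) applies to
$\nabla\times U$ in any ball centered in this half space, on a short time
interval ending at $t$. So $\nabla\times U(t)=0$ in $\RR^3$. Then $U(t)$ is
harmonic, and (\ref{TYPE}) gives $U(t)=0$. This proves the theorem under
(\ref{OSC}).

\subsection{$\|w\|_b$ estimates, $1<\beta\le3$}

From now on we assume (\ref{PZ}) and (\ref{LINE}). Then
\begin{equation}
\pp_tw+u\cdot\nabla w-\Delta w=P,\qquad
P:=g-p_z\in L^\alpha(0,T^*;L^\beta). \label{WEQ}
\end{equation}
If $2/a+3/b=1$ and $0\le t_1<t<T^*$, Duhamel's formula and (\ref{NASH}) give
\begin{equation}
\|w(t)\|_b\le C\|w(t_1)\|_\infty
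+C\int_{t_1}^t(t-s)^{-1+\frac1\alpha-\frac1a}\|P(s)\|_\beta\,ds . \label{DUH}
\end{equation}
We claim that
\begin{equation}
w\in L^a(0,T^*;L^b)\qquad\text{if }\ \frac2a+\frac3b=1,\quad
\max(\alpha,3)<a<\infty. \label{WS}
\end{equation}
For $\alpha>1$ this follows from (\ref{DUH}) and the
Hardy--Littlewood--Sobolev inequality. For $(\alpha,\beta)=(1,3)$ we multiply
(\ref{WEQ}) by $|w|w$ to get $w\in L^\infty_tL^3_x\cap L^3_tL^9_x$, and
interpolate.

\subsection{Vorticity estimates, $1<\beta<2$}

In this subsection $\la$ ranges over $2^{\mathbb Z}$. For each $(z,t)$ let
\[
E_\la=\{x_h:\la\le|w|\le4\la\},\quad
\mu_\la=\la^2\,|\{x_h:|w|\ge\la\}|,\quad
\Theta_\la=\int_{E_\la}|\nabla w|^2dx_h .
\]
In the next lemma $\|\cdot\|_{\sup}$ is the supremum over $z$ and $0\le t<T^*$.

\begin{lemma} \label{L-LEV}
{\em(i)} $\|\mu_\la\|_{\sup}$ is bounded in $\la$ and tends to zero as
$\la\to\infty$.

{\em(ii)} $\sum_{\la\le\la_0}\|\HH\Theta_\la\|_{\sup}<\infty$ for every $\la_0$.

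{\em(iii)} $\sum_\la\|\HH(\mu_\la^n\Theta_\la)\|_{\sup}<\infty$ for some $n\ge2$.
\end{lemma}

\begin{proof}
Fix $b=3+\delta$, with $0<\delta<1$ so small that $a=2b/\delta>\alpha$. By
(\ref{WS}),
\[
\Gamma(t):=\|P\|_\beta^{\alpha/2}+\|w\|_b^{a/2}\in L^2(0,T^*).
\]
Extend $\Gamma$ by zero to $\RR$. Define $\Psi$ by $\Psi(0)=\Psi'(0)=0$ and
$\Psi''(s)=1_{\{\la\le|s|\le4\la\}}$. Then $\Psi$ vanishes on $[-\la,\la]$ and
$|\Psi'|\le3\la$. Put
\[
W_\la=\int_M\Psi(w),\qquad J_\la=\int_Mw\Psi(w),\qquad
\Sigma_\la=\int_MP\,\Psi'(w).
\]
We have $\mu_{2\la}\le8W_\la$, and (\ref{WEQ}) gives
$(\pp_t-\pp_z^2)W_\la+\Theta_\la=\Sigma_\la-\pp_zJ_\la$.

Fix $T'<T^*$ and let $N=1+\sup_{\la,z,t\le T'}\mu_\la$, which is finite. By
Chebyshev's inequality,
\[
\|\mu_\la\|_{L^1_z}+\|W_\la\|_{L^1_z}\le C\la^{-1}(\Gamma/\la)^\delta .
\]
Moreover $|J_\la|\le C\la\sum_{\la'\ge\la}\mu_{\la'}$ and
$|\Sigma_\la|\le3\la|P|_\beta(\mu_\la/\la^2)^{1/\beta'}$. Since
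$\|\mu_\la\|_{L^2_z}^2\le N\|\mu_\la\|_{L^1_z}$ and $\beta'>2$, it follows that
\[
\|J_\la\|_{L^2_z}\le CN^{\frac12}\la^{\frac12}(\Gamma/\la)^{\frac\delta2},\qquad
\|\Sigma_\la\|_{L^\beta_z}\le
CN^{\frac12}\la^{2-\frac1\beta}(\Gamma/\la)^{\frac2\alpha}.
\]
By (\ref{HEAT}), for $t_1<t\le T'$,
\begin{align}
&W_\la(t)+\int_{t_1}^te^{(t-s)\pp_z^2}\Theta_\la\,ds
\le e^{(t-t_1)\pp_z^2}W_\la(t_1) \nonumber\\
&\qquad+CN^{\frac12}\int_{t_1}^t\Big[
\frac{\la^{1/2}(\Gamma/\la)^{\delta/2}}{(t-s)^{3/4}}
+\frac{\la^{2-1/\beta}(\Gamma/\la)^{2/\alpha}}{(t-s)^{1/(2\beta)}}\Big]ds .
\label{LD}
\end{align}
Because $\beta<2$, we have $\frac1{2\beta}+\frac1\alpha=\frac32-\frac1\beta<1$.
So we can fix $1<\gamma<2$ with
\begin{equation}
\frac34+\frac\delta{2\gamma}<1,\qquad
\frac1{2\beta}+\frac2{\alpha\gamma}<1 . \label{GAM}
\end{equation}

Let $\la\ge\la_*:=1+\|w(0)\|_\infty$. Then $W_\la(0)=0$, so (\ref{LD}) remains
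true for $t_1<0$ if all terms are extended by zero. Divide $\RR$ into the
intervals $I=[i\la^{-2},(i+1)\la^{-2})$. Let $I^*$ be the union of $I$ and the
two preceding intervals, and put
\[
e_I=\la^{-1}\Big(\la^2\int_{I^*}\Gamma^\gamma\Big)^{1/\gamma}
\le C\|\Gamma\|_{L^2}.
\]
For $t\in I$ we average (\ref{LD}) over $t_1$ in the first third of $I^*$. By
(\ref{HEAT}), (\ref{GAM}) and H\"older's inequality,
\begin{equation}
W_\la+\HH(1_I\Theta_\la)\le CN^{\frac12}e_I^\kappa\quad\text{for }t\in I,
\qquad\kappa=\min(\delta/2,\,2/\alpha). \label{LI}
\end{equation}
By the maximum principle, the bound on $\HH(1_I\Theta_\la)$ persists at later
times. Since $\mu_\la\le\la^2$ for every $\la$, (\ref{LI}) implies
$N\le C+CN^{1/2}$. Thus $N$ is bounded independently of $T'$.

Let $\Gamma^*=(\mathcal M\Gamma^\gamma)^{1/\gamma}$, where $\mathcal M$ is the
Hardy--Littlewood maximal operator. Then $\Gamma^*\in L^2(\RR)$, and
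$e_I\le C\min(1,\Gamma^*(t)/\la)$ for all $t\in I$. Therefore
\[
\sum_{\la\ge\la_*}\sum_Ie_I^3
\le C\int_\RR\sum_\la\la^2\min(1,\Gamma^*/\la)^3\,dt
\le C\|\Gamma^*\|_{L^2}^2<\infty .
\]
Together with (\ref{LI}), this proves (i). Taking $t_1=0$ in (\ref{LD}) gives
$\HH\Theta_\la\le C(\la+\la^{(1-\delta)/2}+\la^{2/\beta-1})$ for every $\la$,
which proves (ii). Finally, let $\la\ge2\la_*$, and let $\hat I$ be the
interval of level $\la/2$ that contains $I$. By (\ref{LI}),
$\mu_\la\le Ce_{\hat I}^\kappa$ on $I$, and so
$\HH(1_I\mu_\la^n\Theta_\la)\le Ce_{\hat I}^{n\kappa}$. Each $\hat I$ contains
four intervals $I$, so (iii) holds as soon as $n\kappa\ge3$.
\end{proof}

With $n$ as in Lemma \ref{L-LEV}, set
\[
\eta=\frac1{2n}\le\frac14,\qquad q=\frac2{1+\eta},\qquad
\DD(z,t)=\|\nabla u\|^2_{H^{1-\eta}(M)}.
\]
Note that $L^q(M)\subset H^{-\eta}(M)$. Let $\Delta_j$, $j\ge0$, be the
inhomogeneous Littlewood--Paley projections in $x_h$, and let
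$S_j=\sum_{k\le j}\Delta_k$. We also write $w=\sum_\la w^\la$ with
$w^\la=w\,\zeta(w/\la)$, where $\zeta$ is smooth, supported in $1\le|s|\le4$,
and $\sum_\la\zeta(s/\la)=1$ for $s\ne0$.

The vertical vorticity $\om=\pp_1v_2-\pp_2v_1$ satisfies
\begin{equation}
\pp_t\om+u\cdot\nabla\om-\Delta\om
=\ba\cdot\nabla_hw+\om w_z+\pp_1f_2-\pp_2f_1, \label{VORT}
\end{equation}
where $\ba=(-\pp_zv_2,\pp_zv_1)$, so that $\nabla_h\cdot\ba=-\om_z$. Put
\begin{gather*}
y=|\om|_q,\qquad \psi=|\om|^{q-2}\om,\qquad \theta=y^{1-q/2}|\om|^{q/2},\\
\QQ=y^{2-q}\int_M|\om|^{q-2}|\nabla\om|^2 .
\end{gather*}
Then $|\theta|_2=y$. By H\"older's inequality, each of $y_z^2$,
$|\nabla\om|_q^2$ and $|\nabla\theta|_2^2$ is at most $\QQ$.

\begin{lemma} \label{L-TILT}
For every $\ee>0$ there is $\Theta(z,t)\ge0$, bounded for $t\le T'$ whenever
$T'<T^*$, such that $\HH\Theta\le\ee$ and
\[
2y^{2-q}\Big|\int_M(\ba\cdot\nabla_hw)\,\psi\Big|
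\le\ee(\DD+\QQ)+\Theta y^2+C_\ee|\nabla u|_2^2+C|w\theta|_2\,\QQ^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix $(z,t)$ and $\la$, and let $d_\la=\int_{E_\la}|\om|^{q-2}|\nabla\om|^2$.
For $\tau>0$ write $\psi=\psi_1+\psi_2$, where $\psi_1$ is $\psi$ truncated at
$\pm\tau^{q-1}$. Then $|\psi_2|\le|\psi|$ and
$|\nabla_h\psi_2|\le\tau^{q/2-1}|\om|^{q/2-1}|\nabla\om|$. We integrate by
parts in the term that contains $\psi_2$, and get
\begin{align*}
\Big|\int_M(\ba\cdot\nabla_hw^\la)\,\psi\Big|
&\le C\|\ba\|_{L^2(E_\la)}
\big(\tau^{q-1}\Theta_\la^{1/2}+\la\tau^{q/2-1}d_\la^{1/2}\big)\\
&\quad+C\int_{E_\la}|w||\om_z||\psi| .
\end{align*}
After summation in $\la$ and multiplication by $y^{2-q}$, the last term gives
at most $C|w\theta|_2\QQ^{1/2}$. The infimum over $\tau$ of the first term is
at most
\[
T_\la:=C\la^{1-\eta}\|\ba\|_{L^2(E_\la)}\,\Theta_\la^{\eta/2}d_\la^{(1-\eta)/2}.
\]
We have
$\|\ba\|_{L^2(E_\la)}\le\mu_\la^{1/4}\la^{-1/2}\|\ba\|_{L^4(E_\la)}$ and
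$\mu_\la^{1/4}=(\mu_\la^n)^{\eta/2}$. Since $|E_\la|\le C\la^{-2}$,
Bernstein's inequalities in $L^\infty$ and $L^4$ give
\[
\la^{\frac12-\eta}\|\Delta_j\ba\|_{L^4(E_\la)}\le
C\min\big\{(2^j/\la)^\eta,(\la/2^j)^{\frac12-\eta}\big\}\,
2^{j(1-\eta)}|\Delta_j\ba|_2 .
\]
Hence $\sum_\la\la^{1-2\eta}\|\ba\|^2_{L^4(E_\la)}\le C\DD$. Now apply
H\"older's inequality in $\la$ with exponents $2$, $2/\eta$, $2/(1-\eta)$. The
sets $E_\la$ have bounded overlap and $(2-q)(1+\eta)/2=\eta$, so for any
$\la_0$
\begin{align*}
y^{2-q}\sum_\la T_\la
&\le C\DD^{\frac12}\QQ^{\frac{1-\eta}2}
\Big(y^2\sum_{\la>\la_0}\mu_\la^n\Theta_\la\Big)^{\frac\eta2}\\
&\quad+C\la_0^{1-\eta}|\nabla u|_2\,\QQ^{\frac{1-\eta}2}
\Big(y^2\sum_{\la\le\la_0}\Theta_\la\Big)^{\frac\eta2}.
\end{align*}
Young's inequality gives the asserted bound with
\[
\Theta=C'_\ee\sum_{\la>\la_0}\mu_\la^n\Theta_\la
+\ee'\sum_{\la\le\la_0}\Theta_\la ,
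\]
where $C_\ee'$ does not depend on $\la_0$ and $\ee'>0$ is arbitrary. By Lemma
\ref{L-LEV} we obtain $\HH\Theta\le\ee$ by choosing first $\la_0$ large and
then $\ee'$ small.
\end{proof}

Multiply (\ref{VORT}) by $2y^{2-q}\psi$ and integrate over $M$. Since $y^2$ is
a convex function of $y^q$ and $2(q-1)\ge1$, we get
\begin{align}
(\pp_t-\pp_z^2)y^2+\QQ\le{}&2y^{2-q}\int_M(\ba\cdot\nabla_hw)\,\psi
+(1-\eta)\int_Mw_z\theta^2 \nonumber\\
&+2|w\theta|_2\QQ^{1/2}+Cy|\nabla_hf|_2 \label{YEQ}
\end{align}
in the weak sense. (To justify this, replace $|\om|$ by
$(\om^2+\rho^2)^{1/2}$ and let $\rho\to0$.)

We remove the term $\Theta y^2$ by means of a weight. Let $\ee\le1/4$,
$Z=\HH\Theta\in[0,\ee]$, and $\varphi(Z)=1+\ee^{-1}(2\ee-Z)^2$. Then
$1\le\varphi\le2$, $-4\le\varphi'\le-2$ and $\varphi''=2/\ee$. Since
$Z_t-Z_{zz}=\Theta$,
\begin{align*}
\frac d{dt}\int\varphi y^2dz-\int\varphi\,(\pp_t-\pp_z^2)y^2dz
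&=\int\big(\varphi'\Theta y^2-\varphi''Z_z^2y^2-4\varphi'Z_zyy_z\big)dz\\
&\le\int\big(-2\Theta y^2-\ee^{-1}Z_z^2y^2+64\ee\QQ\big)dz .
\end{align*}
Integration by parts in $z$ gives
\[
\Big|\int_\TT\varphi\,w_z\theta^2\Big|
\le4\int|w\theta|_2\big(\QQ^{1/2}+|Z_z|y\big)dz .
\]
With $b$ and $\Gamma$ as in the proof of Lemma \ref{L-LEV}, for every $\rho>0$
we also have
\[
\|w\theta\|_2^2\le C\|w\|_b^2\|\theta\|_2^{2-6/b}\|\theta\|_{H^1}^{6/b}
\le\rho\int\QQ\,dz+C_\rho(1+\Gamma^2)\int y^2dz .
\]
Combining these bounds with (\ref{YEQ}) and Lemma \ref{L-TILT}, we obtain, for
all small $\ee$,
\begin{align}
\frac d{dt}\int\varphi y^2dz+\frac12\int\QQ\,dz
\le{}&2\ee\int\DD\,dz+C(1+\Gamma^2)\int y^2dz \nonumber\\
&+C_\ee(1+\|\nabla u\|_2^2). \label{OM}
\end{align}

To control $\DD$ we must also estimate $\nabla w$. Let $w_j=\Delta_jw$ and
\[
\mathcal Y=\sum_j2^{-2j\eta}\|\nabla w_j\|_2^2,\qquad
\mathcal Z=\sum_j2^{-2j\eta}\|\Delta w_j\|_2^2 .
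\]

\begin{lemma} \label{L-POL}
For every $\ee>0$,
\[
\frac{d\mathcal Y}{dt}+\mathcal Z\le\ee\int\DD\,dz+C_\ee(1+\|\nabla u\|_2^2).
\]
\end{lemma}

\begin{proof}
Let $\sigma=\eta/2$, $m=2/(1-\sigma)$ and $\ell=2/\sigma$, so that
$1/m+1/\ell=1/2$. We have $|w^\la|_m\le C\la^\sigma\mu_\la^{1/m}$ and
$|w^\la|_1\le C\mu_\la/\la$. By Bernstein's inequality,
\[
2^{-k\sigma}|S_kw|_m\le
C\sum_\la\min\{(\la/2^k)^\sigma,2^k/\la\}\,\mu_\la^{1/m}.
\]
So Lemma \ref{L-LEV}(i) shows that the numbers
\[
\ee_j:=\sup_{k\ge j}\ \sup_{z,\,t<T^*}2^{-k\sigma}|S_{k+5}w|_m
\]
are finite and tend to zero. Put
$c_j(z,t)=\sum_k2^{-\sigma|j-k|}2^{k(1-\eta)}|\Delta_k\nabla u|_2$. Then
$c_k\le2^{\sigma|j-k|}c_j$. By the Cauchy--Schwarz inequality and $\ee_j\to0$,
\begin{equation}
\sum_j\ee_jc_j^2\le\ee\DD+C_\ee|\nabla u|_2^2\qquad\text{for every }\ee>0.
\label{CJ}
\end{equation}
Bernstein's inequality and $w_{zz}=-\nabla_h\cdot v_z$ give
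\begin{equation}
\begin{gathered}
|\Delta_j\nabla u|_2\le2^{j(\eta-1)}c_j,\qquad
|S_j\nabla u|_\ell\le C2^{j\sigma}c_j,\\
|\nabla^2w_j|_2\le C2^{j\eta}c_j,\qquad |w_j|_m\le C\ee_j2^{j\sigma}.
\end{gathered} \label{BER}
\end{equation}
Let $R_j=\Delta_j(v\cdot\nabla_hw)-S_jv\cdot\nabla_hw_j$. By frequency
localization,
\begin{align*}
\Delta_j(w\nabla u)&=\Delta_j(S_{j+5}w\,S_j\nabla u)
+\sum_{k>j}\Delta_j(S_{k+5}w\,\Delta_k\nabla u),\\
R_j&=[\Delta_j,S_jv]\cdot\nabla_hS_{j+5}w
+\sum_{k>j}\Delta_j(\Delta_kv\cdot\nabla_hS_{k+5}w).
\end{align*}
In each line the $L^2(M)$ norm of the first term is at most
$C|S_{j+5}w|_m|S_j\nabla u|_\ell$. The norm of the term with index $k$ is at
most $C2^{j(1-\sigma)}|S_{k+5}w|_m|\Delta_k\nabla u|_2$. Summing, we get
\begin{equation}
|\Delta_j(w\nabla u)|_2+|R_j|_2\le C\ee_j2^{j\eta}c_j . \label{PR1}
\end{equation}
Similarly,
\begin{equation}
|\Delta_j(\nabla u\otimes\nabla u)|_{m'}
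\le C\sum_{k\ge j-3}2^{k(\sigma+\eta-1)}c_k^2
\le C2^{j(\sigma+\eta-1)}c_j^2 . \label{PR2}
\end{equation}

From (\ref{EQ-2}) we have
\[
\frac12\frac d{dt}\|\nabla w_j\|_2^2+\|\Delta w_j\|_2^2
=\int_\TT\big(S_jv\cdot\nabla_hw_j+R_j+\Delta_j(ww_z+p_z-g)\big)\Delta w_j .
\]
For the first term, two integrations by parts give
\begin{align*}
\int_\TT(S_jv\cdot\nabla_hw_j)\Delta w_j
&=-\int_\TT(\pp_iS_jv\cdot\nabla_hw_j)\,\pp_iw_j
+\frac12\int_\TT(\nabla_h\cdot S_jv)|\nabla w_j|^2\\
&\le C\int_\TT|w_j|\big(|\nabla_h\nabla S_jv||\nabla w_j|
+|\nabla S_jv||\nabla^2w_j|\big).
\end{align*}
For the pressure we use the identities
\[
-\Delta p=2\dv(wu_z)-2\det\nabla_hv,\qquad
\pp_z\det\nabla_hv=\nabla_h\cdot\big((\operatorname{cof}\nabla_hv)^Tv_z\big).
\]
They yield
\[
\int_\TT\Delta_jp_z\,\Delta w_j
=-2\int_\TT\Delta_j(wu_z)\cdot\nabla\pp_zw_j
-2\int_\TT\Delta_j\big((\operatorname{cof}\nabla_hv)^Tv_z\big)\cdot\nabla_hw_j .
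\]
By (\ref{BER})--(\ref{PR2}), every term except the one containing $g$ is at
most $C2^{2j\eta}\int\ee_jc_j^2\,dz$. That term is at most
$\frac12\|\Delta w_j\|_2^2+\frac12\|\Delta_jg\|_2^2$. We multiply by
$2^{-2j\eta}$, sum over $j$, and use (\ref{CJ}).
\end{proof}

The matrix $\nabla_hv$ is obtained from $\om$ and $w_z$ by horizontal
multipliers of order zero. Therefore
\begin{gather*}
\int\DD\,dz\le C\Big(\|\nabla u\|_2^2+\int\QQ\,dz+\mathcal Z\Big),\\
\int\|u\|^2_{H^{1-\eta}(M)}dz\le C\Big(\|u\|_2^2+\int y^2dz+\mathcal Y\Big).
\end{gather*}
Add (\ref{OM}) to Lemma \ref{L-POL}, fix $\ee$ small, and apply Gronwall's
inequality. We find that $\int\|u\|^2_{H^{1-\eta}(M)}dz$ is bounded and that
$\int\DD\,dz$ is integrable on $(0,T^*)$. By Agmon's inequality in $z$ and the
embedding $H^{1-\eta}(M)\subset L^6(M)$,
\[
\|u\|_6^4\le C\sup_z\|u\|^4_{H^{1-\eta}(M)}\le C\Big(1+\int\DD\,dz\Big).
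\]
Thus $u\in L^4(0,T^*;L^6)$. By (\ref{SP}) this contradicts the maximality of
$T^*$, and the case $1<\beta<2$ is proved.

\subsection{Energy estimates on horizontal planes, $2\le\beta\le3$}

Here $1\le\alpha\le4/3$. For $t<T^*$ and dyadic $r\le1$ let
\[
I_r=[t-4r^2,t-r^2]\cap[0,t],\qquad
\ee_r=r^{-1/4}\|w\|_{L^4(\TT\times I_r)} .
\]
Given $0<\ee<1$, we claim that the origin of time can be moved forward so that
\begin{equation}
\|w\|_{L^8(0,T^*;L^4)}+\sup_{t<T^*}\Big(\sum_r\ee_r^{4/3}\Big)^{3/4}\le\ee .
\label{SMALL}
\end{equation}
For the first term this follows from (\ref{WS}). For the second we use
(\ref{DUH}) with $(a,b)=(8,4)$ and split the integral over the intervals
$I_R$. We apply Young's inequality for $R=r,2r$ and H\"older's inequality for
$R\ge4r$. If only times after $t_1$ are counted, this gives
\[
\ee_r\le Cr^{1/4}\|w(t_1)\|_\infty
+C\sum_{R\ge r}(r/R)^{1/4}\|P\|_{L^\alpha(I_R\cap(t_1,t);L^\beta)} .
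\]
Since $\alpha\le4/3$, the $\ell^{4/3}$ norm of the last sum is at most
$C\|P\|_{L^\alpha(t_1,T^*;L^\beta)}$. We fix $t_1$ so that this is small, and
then move the origin to some $t_2>t_1$. Only radii with $r^2\le T^*-t_2$
contribute, so (\ref{SMALL}) holds when $t_2$ is close enough to $T^*$.

Below, $C$ denotes absolute constants, while $C_*$ may also depend on
$\|u(0)\|_\infty$ and on $F$. Decompose
\[
u=\bs+\bq,\qquad\bq=(\nabla_h\phi,w),\qquad\phi=(-\Delta_h)^{-1}w_z .
\]
Then $\bs$ is horizontal, $\nabla_h\cdot\bs=0$ and $\dv\bq=0$. On each
horizontal plane, $u\mapsto\bs$ is the orthogonal projection onto horizontal
solenoidal fields, and it annihilates $\nabla p$. For a horizontal field $e$
we write
\[
\pi(e)=(-\Delta_h)^{-1}\sum_{i,j=1}^2\pp_i\pp_j(e_ie_j),
\]
which is a horizontal singular integral of $e\otimes e$.

Fix $T'<T^*$. Regarding functions as periodic in $z\in\RR$, define
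\[
[\Phi]_{r;a,b}=\sup_{z_0,t_0}
\|\Phi\|_{L^a((t_0-r^2,t_0)\cap(0,T');\,L^b(M\times(z_0-r,z_0+r)))} .
\]
Spatial convolution with an integrable kernel is bounded in these norms, and
doubling $r$ changes them by a bounded factor. Let $A_r$ be a smooth Fourier
cutoff in all three variables, with symbol equal to one for $|\xi|\le1/(2r)$
and to zero for $|\xi|\ge1/r$. Put $\Phi^r=\Phi-A_r\Phi$. A smooth homogeneous
multiplier of degree $-1$, cut off smoothly to $|\xi|\gtrsim1/r$, has a kernel
of $L^1$ norm $Cr$. Hence, in any of the above norms,
\begin{equation}
[\Phi^r]\le Cr[\nabla\Phi^r],\qquad[p^r]\le Cr[\nabla(u\otimes u)].
\label{POI}
\end{equation}
We will bound the finite quantities
\begin{gather*}
X=\sup_{z,\,t\le T'}\big(|\bs|_2^2+\HH|\nabla\bs|_2^2\big),\qquad
Y=\sup_{r\le1}\frac1r\big([\bq^r]_{r;\infty,2}^2+[\nabla\bq^r]_{r;2,2}^2\big),\\
N=1+\sup_{t<T^*}\|u\|_2^2+X+Y .
\end{gather*}

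\smallskip
\emph{Step 1: for $r\le1$ and $t\le T'$,}
\begin{equation}
[\nabla u]_{r;2,2}^2+[u]_{r;8/3,4}^2+\sup_x\int_{B_r(x)}|u(t)|^2\le CrN .
\label{UN}
\end{equation}
Applying $e^{r^2\pp_z^2}$ to the inequality $\HH|\nabla\bs|_2^2\le X$ gives
$[\nabla\bs]_{r;2,2}^2\le CrX$. Clearly $[\bs]^2_{r;\infty,2}\le2rX$. On a
slab of thickness $2r$ one has
\[
\|\Phi\|_{L^4}\le C\|\Phi\|_{L^2}^{1/4}
\big(\|\nabla\Phi\|_{L^2}+r^{-1}\|\Phi\|_{L^2}\big)^{3/4}.
\]
So $\bs$ and $\bq^r$ satisfy (\ref{UN}). The remainder is
\[
A_r\bq=A_1\bq+\sum_{r<R\le1}\Phi_R,\qquad\Phi_R=\bq^R-\bq^{R/2}.
\]
The field $\Phi_R$ has frequencies at most $2/R$, and
$[\Phi_R]^2_{R;\infty,2}\le CRY$. It is reproduced by convolution with a
Schwartz kernel of scale $R$, so $|\Phi_R|_4\le C(Y/R)^{1/2}$ and
$|\nabla\Phi_R|_2\le CY^{1/2}/R$ for all $(z,t)$. Summing over $R$, we get
$|A_r\bq|_4\le C(N/r)^{1/2}$ and $|\nabla A_r\bq|_2\le CN^{1/2}/r$. H\"older's
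inequality now gives (\ref{UN}).

\smallskip
\emph{Step 2: $Y\le C\ee N+C_*$.} Let $R=Lr$, where $L\ge1$ will be a large
absolute constant. Let $\chi(z,t)$ be a standard cutoff which equals one for
$|z-z_0|<R$, $t>t_0-R^2$, and vanishes unless $|z-z_0|<2R$, $t>t_0-4R^2$. We
apply $1-A_r$ to (\ref{EQ-1})--(\ref{EQ-2}) and test with $\chi^2\bq^r$. By
orthogonality on each plane,
\begin{align*}
&\frac12\frac d{dt}\int\chi^2|\bq^r|^2+\int\chi^2|\nabla\bq^r|^2
=\frac12\int|\bq^r|^2(\pp_t+\pp_z^2)\chi^2\\
&\qquad+\int(u\otimes u)^r:\nabla(\chi^2\bq^r)
+\int p^rw^r(\chi^2)_z+\int\chi^2F^r\cdot\bq^r .
\end{align*}
The horizontal entries of $u\otimes u$ contribute
\[
\int\chi^2(v\otimes v)^r:\nabla_h^2\phi^r=\int\chi^2\pi(v)^rw^r_z
=-\int w^r\big(\chi^2\pi(v)^r\big)_z ,
\]
and all the other entries contain the factor $w$. By (\ref{SMALL}) and
(\ref{UN}),
\[
[wu]_{r;2,2}\le C\ee(rN)^{1/2},\qquad
[\nabla\pi(v)]_{r;8/7,4/3}+[\nabla(u\otimes u)]_{r;8/7,4/3}\le CrN .
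\]
Let $\mathcal E=[\bq^r]^2_{R;\infty,2}+[\nabla\bq^r]^2_{R;2,2}$. We integrate
in time up to $t\le t_0$, use (\ref{POI}), and take the supremum over
$z_0,t_0$. The result is
\[
\mathcal E\le CR\|u(0)\|_\infty^2+CL^{-2}\mathcal E
+C_L\Big(\ee(rN)^{1/2}+r^2\sup_t\|F\|_2\Big)\mathcal E^{1/2}+C_L\ee rN .
\]
Fixing $L$ so that $CL^{-2}\le1/2$, we get $\mathcal E\le r(C\ee N+C_*)$.

\smallskip
\emph{Step 3: $X\le C\ee N+C_*$.} We regard $\bs$ as a two--dimensional field.
Since $v=\bs+\nabla_h\phi$ and $(\nabla_h\phi\cdot\nabla_h)\nabla_h\phi$ is a
gradient,
\[
\int_M(v\cdot\nabla_h)v\cdot\bs=\int_Mw_zB,\qquad
B=\tfrac12|\bs|^2+\pi(\bs).
\]
Taking the inner product of (\ref{EQ-1}) with $\bs$ in $L^2(M)$, we obtain
\[
\tfrac12(\pp_t-\pp_z^2)|\bs|_2^2+|\nabla\bs|_2^2
=-\pp_z\int_MwB+\int_Mw(B_z-v_z\cdot\bs)+\int_Mf\cdot\bs .
\]
Here $|B|_{4/3}\le C|\bs|_4X^{1/2}$ and
$|B_z-v_z\cdot\bs|_{4/3}\le C|\bs|_4|\nabla u|_2$. Ladyzhenskaya's inequality
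gives $|\bs|_4^4\le CX(|\nabla\bs|_2^2+X)$, and hence $\HH|\bs|_4^4\le CX^2$.

Fix $(z_0,t)$, and let $G(z,s)$ be the periodic heat kernel evaluated at
$(z_0-z,t-s)$. By its Gaussian decay and (\ref{UN}),
\[
\int_{I_r}\!\int\big(XG_z^2G^{-1/2}+|\nabla u|_2^2G^{3/2}\big)dzds
\le CNr^{-1/2}.
\]
We use H\"older's inequality with exponents $4,4,2$ on each $I_r$, and then
(\ref{SMALL}). The nonlinear terms in Duhamel's formula are thus bounded by
\begin{align*}
&C\sum_r\int_{I_r}\!\int|w|_4|\bs|_4\big(X^{1/2}|G_z|+|\nabla u|_2G\big)dzds\\
&\qquad\le CN^{1/2}\sum_r\ee_r\Big(\int_{I_r}\!\int|\bs|_4^4G\,dzds\Big)^{1/4}
\le C\ee N^{1/2}\big(\HH|\bs|_4^4\big)^{1/4}\le C\ee N .
\end{align*}
By (\ref{HEAT}), the initial value and the force contribute at most
$C_*(1+X^{1/2})$. This proves Step 3.

\smallskip
Steps 2 and 3 give $N\le C\ee N+C_*$. The constant $C$ is absolute, so we may
fix $\ee$ in advance with $C\ee\le1/2$. Then $N\le2C_*$ for every $T'<T^*$,
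and (\ref{UN}) implies (\ref{MOR}). Lemma \ref{L-BLOW} provides a blow--up
limit $(U,\Pi)\in\mathcal A_K$ with $U\ne0$. On the other hand, the norm of
$w$ in $L^8_tL^4_x$ is finite and scaling invariant. So the third component of
$u_n$ tends to zero in this norm on each $Q_r$, and $U_3=0$. Lemma
\ref{L-LIOU} gives $U=0$. This contradiction completes the proof of Theorem
\ref{T-MAIN}. \qed

\end{document}
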